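# Well ordered covers beyond forests: chordal clutters and cycles of length divisible by three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erey and Faridi proved that well ordered covers determine which multigraded Betti numbers of a simplicial forest are nonzero. We prove the same for a class containing all chordal clutters, all clutters whose Berge cycles have length divisible by three, and all sums of Stanley–Reisner ideals of matroids placed on the edges of such a hypergraph. For linear hypergraphs the last statement is sharp. For chordal clutters we also construct a minimal cellular resolution whose cells are well ordered covers.

## 1. Introduction

A *clutter* $\mathcal C$ on a finite set $V$ is a family of nonempty, pairwise incomparable subsets, called edges. Vertices lying in no edge are allowed. Let $S=\Bbbk[V]$, and let $I(\mathcal C)$ be generated by the monomials $m_E=\prod_{v\in E}v$ for $E\in\mathcal C$. For $W\subseteq V$, write $\beta_{i,W}(\mathcal C)$ for the Betti number of $S/I(\mathcal C)$ in homological degree $i$ and multidegree $m_W$. The *restriction* $\mathcal C_W$ is the clutter on $W$ formed by the edges contained in $W$.

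A *well ordered cover* of length $i$ is a sequence of edges $E_1,\dots,E_i$ that forms an inclusion-minimal cover of $V$, such that every edge contains one of the *blocks*
$$E_j\setminus(E_1\cup\dots\cup E_{j-1}).$$
This is the definition of [EF], with the order reversed. We call $\mathcal C$ **cover-exact** if, over every field and for all $i$ and $W$,
$$\beta_{i,W}(\mathcal C)\ne0\iff \mathcal C_W\text{ has a well ordered cover of length }i.$$
In that case $\operatorname{pd}S/I(\mathcal C)$ and $\operatorname{reg}S/I(\mathcal C)$ are the maxima of $i$ and of $|W|-i$ over such covers.

### Previous results

- Erey and Faridi proved "$\Leftarrow$" for all clutters, and proved that simplicial forests are cover-exact [EF, Corollary 3.4 and Theorem 3.7].
- Kimura's theorem on strongly disjoint bouquets says that chordal graphs are cover-exact [K1, K2].
- For graphs, Kimura [K2] gave a broader sufficient condition using complete bipartite subgraphs. Martínez-Bernal and Pizá-Morales [MP] proved it necessary for weakly chordal graphs, which have no induced cycles of length at least five.
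- Under the opposite cycle condition to ours, Kim [Kim] proved that $\sum_i\beta_{i,W}\le1$ if no Berge cycle has length divisible by three.
- Minimal cellular resolutions are known for graph forests [BM] and rooted hypertrees [CHM].

### New results

Let $\Delta(\mathcal C)$ be the complex of sets containing no edge. For a face $\sigma$, the *contraction* $\mathcal C/\sigma$ is the clutter on $V\setminus\sigma$ of minimal sets $E\setminus\sigma$. Its complex is the link of $\sigma$. *Minors*, of clutters or of their complexes, are obtained by restrictions and contractions.

A vertex $v$ is *simplicial* if, for any distinct edges $E,F$ containing $v$, the set $(E\cup F)-v$ contains an edge. A clutter is *chordal* if every minor on a nonempty set has a simplicial vertex (Woodroofe [Wo]). Examples are simplicial forests, chordal graphs and the circuit clutters of matroids.

A *matroid network* is a finite family of matroids $M_e$ with ground sets $V_e\subseteq V$. Its complex consists of the sets $\sigma$ for which every $\sigma\cap V_e$ is independent in $M_e$. Its clutter consists of the minimal nonfaces, so its ideal is the sum of the Stanley–Reisner ideals of the $M_e$. The *incidence graph* joins $v$ to $e$ when $v\in V_e$. Its cycles of length $2\ell$ are the *Berge cycles* of length $\ell$ of the hypergraph $(V_e)$.

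The network is *linear* if any two of the sets $V_e$ share at most one vertex. It is **3-divisible** if all cycles of its incidence graph have length divisible by three. Every 3-divisible network is linear.

**Theorem A.** *Suppose that every minor of $\mathcal C$ has a simplicial vertex or is the clutter of a 3-divisible matroid network. Then $\mathcal C$ is cover-exact. In particular, the following are cover-exact:*

1. *all chordal clutters;*
2. *the clutters of all 3-divisible matroid networks;*
3. *all clutters whose Berge cycles all have length divisible by three.*

For an example far from the known cases, take any bipartite graph with sides $X,Y$ and minimum degree $d\ge3$. Replace each $y\in Y$ by a clique $\{p_{xy}:x\sim y\}$, and join $p_{xy}$ to $x$. The resulting graph is a 3-divisible network of rank-one matroids. It has minimum degree $d$, has no simplicial vertex, and is not weakly chordal.

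**Theorem B.**

1. *A linear hypergraph $(V_e)$ has all Berge cycles of length divisible by three if and only if every matroid network on it is cover-exact.*
2. *The line graph of a simple graph $G$ is cover-exact if and only if all cycles of $G$ have length divisible by three.*
3. *A graph with no $K_4$ graph minor is cover-exact if and only if all its induced cycles have length divisible by three.*

**Theorem C.** *Let $\mathcal C$ be chordal. Then $\beta_{i,W}(\mathcal C)$ is the number of standard well ordered covers of $\mathcal C_W$ of length $i$, as defined in Section 2. The minimal free resolution of $I(\mathcal C)$ is supported on a CW complex whose cells are indexed by the nonempty standard covers.*

"CW" cannot be replaced by "simplicial", even for simplicial trees [EF, Remark 3.9].

The chordal case extends the leaf recursion of [HV, EF]. The main work is the network case, where there may be no vertex to eliminate. It rests on a homology computation derived from Rado's transversal theorem.

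**Conventions.** We grade augmented simplicial chains by cardinality, so $H_q(\Delta)$ means $\widetilde H_{q-1}(\Delta;\Bbbk)$. Hochster's formula reads
$$\beta_{i,W}(\mathcal C)=\dim H_{|W|-i}(\Delta(\mathcal C_W)).$$
The shift $K[j]$ raises degrees by $j$. We often use that if a finitely filtered complex has $H_q\neq0$, then so does one of its factors.

## 2. Simplicial vertices

Let $v$ be simplicial and let $E\ni v$ be an edge. Put $\mathcal C^E=\mathcal C_{V-v}/(E-v)$. Each edge of $\mathcal C^E$ has the form $F\setminus E$ for an edge $F\not\ni v$ of $\mathcal C$, called a *lift*. Since $v$ is simplicial,
$$F\setminus E\text{ contains an edge of }\mathcal C^E\text{ for every edge }F\ne E.\tag{1}$$

**Lemma 1.** *We have $\beta_{i,V}(\mathcal C)=\sum_{E\ni v}\beta_{i-1,V\setminus E}(\mathcal C^E)$. Moreover, $E$ followed by lifts of a well ordered cover of $\mathcal C^E$ is a well ordered cover of $\mathcal C$.*

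*Proof.* Put $I=I(\mathcal C)$ and $I'=I(\mathcal C_{V-v})S$. A monomial divisible by two different $m_E$ with $E\ni v$ lies in $I'$. Hence
$$I/I'\cong\bigoplus_{E\ni v}\bigl(S/(I':m_E)\bigr)(-E),\qquad I':m_E=I(\mathcal C^E)S.$$
The modules $\operatorname{Tor}(S/I',\Bbbk)$ vanish in multidegrees involving $v$. Thus $\operatorname{Tor}_i(S/I,\Bbbk)_V\cong\operatorname{Tor}_{i-1}(I/I',\Bbbk)_V$, which gives the formula.

In the lifted cover, $v$ is private to $E$ (it lies in no other member), and the old private vertices remain private. The blocks are $E$ and the old blocks. By (1), every edge contains a block. ∎

For a chordal clutter, fix a simplicial vertex $v$ in every minor $\mathcal D$ on a nonempty set. For each edge $E\ni v$, fix a lift of every edge of $\mathcal D^E$. Define *standard covers* recursively. On the empty vertex set, the empty sequence is standard. A standard cover of $\mathcal D$ is an edge $E\ni v$ followed by the chosen lifts of a standard cover of $\mathcal D^E$.

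**Proof of Theorem C.** By Lemma 1, standard covers are well ordered and count the Betti numbers.

We use two facts from discrete Morse theory.

- Acyclic matchings on the fibres of an order-preserving map combine to an acyclic matching [Ko2, Theorem 11.10].
- An acyclic matching on the Taylor simplex that preserves least common multiples gives a CW-supported resolution. Its cells correspond to the unmatched nonempty sets and have the same dimensions and multidegrees [BW].

It suffices to match the subfamilies covering the vertex set of any minor $\mathcal D$ so that exactly the standard covers remain. Applying this to every $\mathcal C_W$ gives a resolution whose ranks are the Betti numbers, and such a resolution is minimal.

In any indexed family of sets, a member $F$ containing another member $F'$ can be discarded. Indeed, toggling $F'$ matches all covers containing $F$ acyclically.

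Let $E_1,\dots,E_d$ be the edges of $\mathcal D$ containing $v$. Sort the covers by the largest $j$ for which they contain $E_j$. The $j$th fibre is identified with the covers of the complement of $E_j$ by the indexed family $(F\setminus E_j)_{F\ne E_j,\dots,E_d}$. By (1), we can discard all members except those indexed by the chosen lifts. This leaves the covers of $\mathcal D^{E_j}$, and induction finishes the proof. ∎

## 3. Certificates

A *certificate of size $q$* for a complex $\Delta$ consists of a facet $R$ with $|R|=q$ and pairwise disjoint sets $A_1,\dots,A_m$ of size at least two, again called blocks. With $U=\bigcup A_j$, we require:

- $R\subseteq U$, and each $A_j\setminus R$ is a single vertex $t_j$;
- the sphere $\Sigma=\partial A_1*\dots*\partial A_m=\{\sigma\subseteq U:\sigma\text{ contains no }A_j\}$ is a subcomplex of $\Delta$.

We allow $m=0$, and write the certificate as $(R,\Sigma)$. Such spheres appear in Chari's work on matroids [Ch].

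Each $R\cup t_j$ contains a minimal nonface $F_j$. This nonface must contain a block, so
$$A_j\subseteq F_j\subseteq R\cup t_j.\tag{2}$$

A certificate forces $H_q(\Delta)\ne0$, because the fundamental cycle of $\Sigma$ involves the facet $R$. Call $\Delta$ **good** if it has a certificate of size $q$ whenever $H_q(\Delta)\neq0$. The field is fixed but arbitrary.

**Lemma 2.** *A well ordered cover of length $i$ gives a certificate of size $|V|-i$. Its facet can be taken to be the complement of any choice of one private vertex from each member.*

*Proof.* This complement $R$ contains no block, so it is a face. Adding a chosen private vertex completes an edge, so $R$ is a facet. Keep the blocks of size at least two. Their sphere lies in the complex because every edge contains a block. ∎

**Lemma 3.** *Let $Y$ be independent in a matroid. Let $t_1,\dots,t_m\notin Y$ be distinct, with circuits $F_j\subseteq Y\cup t_j$. Then every circuit $F\subseteq Y\cup\{t_1,\dots,t_m\}$ contains some $F_l\setminus\bigcup_{j<l}F_j$.*

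*In particular, every basis of a matroid without coloops is the facet of a certificate for its independence complex.*

*Proof.* Take $l$ largest with $t_l\in F$. Suppose that $y\in F_l\setminus\bigcup_{j<l}F_j$ is not in $F$. Then $y\in Y$, and $Y-y$ spans every $t_j$ with $j<l$. It therefore spans $F-t_l$, and hence $t_l$. But the unique circuit in $Y\cup t_l$ contains $y$, a contradiction.

Without coloops, the fundamental circuits of a basis cover the ground set. By the first part they form a well ordered cover, and Lemma 2 applies. ∎

**Lemma 4.** *For a linear matroid network, a certificate of size $q$ gives a well ordered cover of length $|V|-q$.*

*Proof.* List the edges $F_1,\dots,F_m$ of (2), whose union is $U$. Then list one edge contained in $R\cup t$ for each $t\in V\setminus U$. Each member has a private vertex outside $R$, so this is a minimal cover of length $|V|-q$. The later members have blocks $\{t\}$, so we need only check edges $F\subseteq U$.

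Such an $F$ is a circuit of some $M_e$. Let $\mathcal J=\{j:A_j\subseteq V_e\}$. By (2) and linearity, $F_j$ is a circuit of $M_e$ for $j\in\mathcal J$. The set $Y=(U\cap V_e)\setminus\{t_j:j\in\mathcal J\}$ lies in $\Sigma$, so it is independent. By Lemma 3, $F$ contains $F_l\setminus\bigcup_{j\in\mathcal J,\,j<l}F_j$ for some $l\in\mathcal J$. Hence $F$ contains the $l$th block of the cover. ∎

Let $\Lambda$ be a complex on $Z\sqcup\{x_1,x_2\}$ with no minimal nonface containing both $x_1$ and $x_2$. We define two complexes.

- $\Lambda^=$, on $Z\cup x$, has the faces $\sigma\subseteq Z$ of $\Lambda$, and the faces $\sigma\cup x$ for which $\sigma\cup\{x_1,x_2\}\in\Lambda$.
- $\Lambda^+$ has two new vertices $p_1,p_2$. Its nonfaces are generated by those of $\Lambda$ and by $\{x_1,p_1\}$, $\{p_1,p_2\}$, $\{p_2,x_2\}$.

The first assertion below is a variant of Csorba's subdivision lemma [Cs].

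**Lemma 5.** *We have $H_{q+1}(\Lambda^+)\cong H_q(\Lambda^=)$. If $\Lambda^+$ is good, then so is $\Lambda^=$.*

*Proof.* In exterior notation put $c=p_2x_1+x_1x_2+x_2p_1$, so that $\partial c=p_1-p_2$. For $\sigma\subseteq Z$, the rules $\sigma\mapsto\sigma\,\partial c$ and $\sigma x\mapsto\sigma c$ define a chain map of degree one. Filter both complexes by $|\sigma|$.

If $\sigma\cup\{x_1,x_2\}\in\Lambda$, the summands belonging to $\sigma$ are the chain complexes of a point and of a path. Both are acyclic. Otherwise they are the chain complexes of $\{\emptyset\}$ and of a complex with two contractible components, one containing each $p_i$. In both cases the map is a quasi-isomorphism. This proves the first assertion.

Let $(R,\Sigma)$ be a certificate for $\Lambda^+$. We construct one of size $|R|-1$ for $\Lambda^=$.

*Suppose that $R$ contains some $p_i$, say $p_1$.* By (2), its block is $\{p_1,p_2\}$ or $\{p_1,x_1\}$. Remove this block, obtaining a sphere $\Sigma_0$. In the first case $x_1,x_2\notin U$. In the second case $p_2\notin U$, and $x_1$ can be added to every face of $\Sigma_0$. Either way, renaming $x_2$ as $x$ gives $\Sigma_0\subseteq\Lambda^=$. The set $R-p_1$ is a facet of $\Lambda|_{Z\cup x_2}$, so it becomes a facet of $\Lambda^=$.

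*Suppose that $p_1,p_2\notin R$.* Maximality gives $x_1,x_2\in R$, and by (2) they lie in different blocks. If $p_i\in U$, its block is $\{p_i,x_i\}$. Since $\{p_1,p_2\}$ is a nonface, we may assume that $p_1\notin U$. Remove $x_2$ from its block, and discard that block if only one vertex remains. The resulting sphere is the link of $x_2$ in $\Sigma$, and its vertices lie in $Z\cup x_1$. After renaming $x_1$ as $x$, it forms a certificate for $\Lambda^=$ with facet $R-x_2$. ∎

## 4. Rado complexes

Let $X$ be a finite set, and let $M$ be a matroid on a set $P=\bigsqcup_{x\in X}P_x$ disjoint from $X$. For $B\subseteq X$ put
$$P(B)=\bigcup_{x\in B}P_x,\qquad M_B=M|_{P(B)},\qquad r(B)=\operatorname{rank}M_B,\qquad s(B)=r(B)-|B|.$$
The function $s$ is submodular. An *independent transversal* of $B$ is an independent set consisting of one element of each $P_x$, $x\in B$.

For $D\subseteq X$, let $\Gamma_D$ be the complex on $D\cup P(D)$ with faces
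$$(D\setminus B)\cup J,\qquad B\subseteq D,\quad J\text{ independent in }M_B.$$
We call $B$ the *type* of the face. Removing a vertex preserves or enlarges the type.

Call $C\subseteq D$ *$D$-closed* if $s(B)\ge s(C)$ whenever $C\subseteq B\subseteq D$. For $B\subseteq D$, let $\operatorname{cl}_D B$ be the smallest minimizer of $s$ on the interval $[B,D]$. It exists by submodularity. This is the closure familiar from Hrushovski's predimension constructions [Hr].

If $C$ is $D$-closed and $B\subseteq D$, then
$$s(B\cap C)\le s(B)+s(C)-s(B\cup C)\le s(B).\tag{3}$$
We need four facts.

**(a)** The set $\operatorname{cl}_DB$ is the smallest $D$-closed set containing $B$. Indeed, by (3) its intersection with any such set is again a minimizer. Thus $\operatorname{cl}_D$ is monotone. Also $s(B)>s(\operatorname{cl}_DB)$ unless $B=\operatorname{cl}_DB$.

**(b)** If $C$ is $D$-closed, then $\operatorname{cl}_C=\operatorname{cl}_D$ on subsets of $C$. This follows from (a).

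**(c)** If $B\subseteq D\subseteq X$, then $\operatorname{cl}_X\operatorname{cl}_DB=\operatorname{cl}_XB$. Indeed, $D\cap\operatorname{cl}_XB$ is $D$-closed by (3), so it contains $\operatorname{cl}_DB$.

**(d)** If $C$ is $D$-closed, there are elements $p_x\in P_x$, for $x\in D\setminus C$, forming an independent set of $M/P(C)$. This follows from Rado's theorem [Ra]: a family of subsets of a matroid has an independent transversal if and only if the union of any $j$ members has rank at least $j$.

For $\tau\subseteq C$, let $K(C,\tau)$ be the chain subcomplex of $\Gamma_C$ spanned by the faces whose type $B$ satisfies $\tau\subseteq B$ and $\operatorname{cl}_CB=C$.

Consider the span of all faces of $\Gamma_D$ whose type contains $\tau$. By (a) and (b), sorting faces by the closure of their type filters this complex, with factors
$$K(C,\tau)[\,|D\setminus C|\,],\qquad C\supseteq\tau\text{ a }D\text{-closed set}.\tag{4}$$

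**Lemma 6.** *The complex $K(C,\tau)$ has homology only in degree $r(C)$. If this homology is nonzero, then $M_C$ has no coloops. If in addition $\tau=\emptyset$, then $C$ has an independent transversal.*

*Proof.* A matroid complex has homology only in the degree equal to its rank [Bj], and it is a cone if there is a coloop.

Filter $K=K(C,\tau)$ by type. The factor of type $B$ is the chain complex of $M_B$ shifted by $|C\setminus B|$. Its homology lies in degree $|C|+s(B)$, which exceeds $r(C)$ unless $B=C$, by (a). So $K$ has no homology below degree $r(C)$. It has homology in that degree only if $M_C$ has no coloops.

Let $N$ be the span of all faces of $\Gamma_C$ whose type contains $\tau$. Filter $N$ instead by $|J|$. The summand belonging to $J$ is the chain complex of the full simplex on $\{x\in C\setminus\tau:J\cap P_x=\emptyset\}$, shifted by $|J|$. It is acyclic unless that set is empty. Thus $N$ has no homology above degree $r(C)$. If $\tau=\emptyset$ and $C$ has no independent transversal, then $N$ is acyclic.

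By (4) and induction on $|C|$, the homology of $N/K$ lies in degrees $|C|+s(C')$, where $C'\subsetneq C$ is $C$-closed. These degrees are at most $r(C)$. Hence $H_d(K)\to H_d(N)$ is injective for $d\ge r(C)$, and the remaining claims follow. ∎

**A construction.** Let $C$ be $D$-closed. Suppose that $M_C$ has no coloops and that $C$ has an independent transversal. Extend the transversal to a basis $J$ of $M_C$, and take a sphere through $J$ from Lemma 3. Add the blocks $\{x,p_x\}$, for $x\in D\setminus C$, given by (d).

This produces a sphere $\Sigma(C,D)\subseteq\Gamma_D$ with no vertex in $C$. Two of its facets are
$$R^-=J\cup(D\setminus C),\qquad R^+=J\cup\{p_x:x\in D\setminus C\}.$$
Both have size $|D|+s(C)$. The set $R^-$ is a facet of $\Gamma_D$. The set $R^+$ is independent in $M$ and meets $P_x$ for every $x\in D$.

## 5. Gluing along at most two vertices

Let $T\subseteq X$ with $|T|\le2$. Let $\Lambda$ be a complex on $Z\cup T$, where $Z$ is disjoint from $X\cup P$. Define
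$$\Lambda\circ\Gamma_X=\{\rho\subseteq Z\cup X\cup P:\ \rho\cap(Z\cup T)\in\Lambda,\ \ \rho\cap(X\cup P)\in\Gamma_X\}.$$

**Proposition 7.** *Suppose that all minors of $\Lambda$ are good. If $T=\{x_1,x_2\}$ has two elements, suppose also that every minimal nonface of $\Lambda$ through $x_1$ is disjoint from every minimal nonface through $x_2$, and that $\Lambda^=$ is good. Then $\Delta=\Lambda\circ\Gamma_X$ is good.*

*Proof.* Suppose that $H_q(\Delta)\ne0$.

**Step 1: reduction to one closure class.** Filter the chains of $\Delta$ by the $X$-closure of the type. Some factor, belonging to an $X$-closed set $C$, has $H_q\neq0$. Then $T\setminus C\in\Lambda$. Let $\Lambda_1$ be its link and put $\Delta_1=\Lambda_1\circ\Gamma_C$. Up to the shift $|X\setminus C|$, the factor is the span of the faces of $\Delta_1$ whose type has $C$-closure $C$.

Any certificate for $\Delta_1$ extends to $\Delta$: add $X\setminus C$ to its facet, and add the blocks $\{x,p_x\}$ from (d). The enlarged sphere lies in $\Delta$ by (d). The enlarged facet is maximal because $\Delta_1$ has the same faces as the link of $X\setminus C$ in $\Delta$.

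We may therefore replace $(X,T,\Lambda)$ by $(C,T\cap C,\Lambda_1)$, which still satisfies the hypotheses. Call $B\subseteq X$ *dense* if $\operatorname{cl}_XB=X$. We now have $H_q(K)\ne0$, where $K$ is spanned by the faces of $\Delta$ of dense type. Put $n=r(X)$. By (a),
$$s(B)\ge s(X)+1\qquad\text{for every dense }B\ne X.\tag{5}$$

**Step 2: decomposition of $K$.** For $\tau\subseteq T$ put $D_\tau=(X\setminus T)\cup\tau$. Let $\Phi(\tau)$ be the span of the faces of $\Gamma_{D_\tau}$ whose type is dense and contains $\tau$. Let $L(\tau)$ be the chain complex of $\{\sigma\subseteq Z:\sigma\cup(T\setminus\tau)\in\Lambda\}$, which is zero if there is no such $\sigma$.

Both $\Phi(\tau)$ and $L(\tau)$ increase with $\tau$. They are thus complexes of representations of the poset $2^T$. For any such complex, let $\operatorname{Tot}_\tau$ be the total complex of its terms indexed by $\tau'\subseteq\tau$, with the $\tau'$ term shifted by $|\tau\setminus\tau'|$. Sorting faces by their intersection with $T$ gives
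$$K=\operatorname{Tot}_T(\Phi\otimes L),$$
where the tensor product is pointwise. Likewise, $\operatorname{Tot}_\tau\Phi$ is the span of all faces of $\Gamma_{D_\tau}$ of dense type.

By (c) and (4), the complexes $\operatorname{Tot}_\tau\Phi$ and $\Phi(\tau)$ have filtrations with respective factors
$$K(C,\emptyset)[\,|D_\tau\setminus C|\,]\qquad\text{and}\qquad K(C,\tau)[\,|D_\tau\setminus C|\,].\tag{6}$$
Here $C$ is dense and $D_\tau$-closed, and it contains $\tau$ in the second case. By Lemma 6, such a factor has homology only in degree
$$d=|D_\tau|+s(C)\le r(D_\tau)\le n.$$
If $\tau=T$, then $C=X$ and $d=n$. Otherwise (5) gives $d\ge n+1-|T\setminus\tau|$. So both complexes have homology only in degree $n$, except that degree $n-1$ is also possible when $|T|=2$ and $\tau=\emptyset$.

Let $Q_\tau$ be the representation equal to $\Bbbk$ on supersets of $\tau$, with identity maps, and zero elsewhere. These are the indecomposable projectives. The space $\operatorname{Hom}(Q_\tau,Q_{\tau'})$ is $\Bbbk$ if $\tau'\subseteq\tau$, and zero otherwise.

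Representations of a finite poset have finite projective dimension. So there is a quasi-isomorphism $Q\to\Phi$ from a bounded complex of finite sums of the $Q_\tau$. After splitting off contractible summands, we may assume that all components $Q_\tau\to Q_\tau$ of its differential vanish.

The complex $\operatorname{Tot}_\tau Q_{\tau'}$ is $\Bbbk$ in degree zero if $\tau'=\tau$, and is acyclic otherwise. Hence $Q_\tau$ occurs in degree $d$ of $Q$ with multiplicity $\dim H_d(\operatorname{Tot}_\tau\Phi)$. It follows that $Q$ is concentrated in degree $n$, apart from a possible term $Q_\emptyset^m$ in degree $n-1$ when $T=\{x_1,x_2\}$.

In that case $H_{n-1}(\Phi(\{x_i\}))=0$ for $i=1,2$. So the scalar matrix of the map from the copies of $Q_{\{x_i\}}$ to $Q_\emptyset^m$ has rank $m$. A change of basis in its source brings it to the form $(\mathrm{Id}\ \ 0)$. The map from the copies of $Q_T$ factors through $Q_{\{x_1\}}^m$, so a further change of basis makes it zero.

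Thus $Q$ is a direct sum of complexes $Q_\tau[n]$ and, when $|T|=2$, copies of
$$\mathcal E=\bigl(Q_{\{x_1\}}\oplus Q_{\{x_2\}}\xrightarrow{(1,1)}Q_\emptyset\bigr)\qquad\text{in degrees }n,\ n-1.$$

The functor $\operatorname{Tot}_T(-\otimes L)$ preserves quasi-isomorphisms. It sends $Q_\tau[n]$ to the chains of $\Lambda|_{Z\cup(T\setminus\tau)}$ shifted by $n$. It sends $\mathcal E$ to the chains of $\Lambda^+$ shifted by $n-1$, with $Q_{\{x_i\}}$ accounting for the faces containing $p_i$. Some summand contributes to $H_q(K)$, and we treat the two possibilities in turn.

**Step 3: a summand $Q_\tau[n]$ contributes.** Then $\Lambda|_{Z\cup(T\setminus\tau)}$ has a certificate $(R_0,\Sigma_0)$ of size $q-n$. Moreover, $H_n(\operatorname{Tot}_\tau\Phi)$ and $H_n(\Phi(\tau))$ are both nonzero. We apply (6) and Lemma 6 to each.

The first gives a $D_\tau$-closed set with an independent transversal. By (d), $D_\tau$ has an independent transversal, and hence so does each of its subsets. The second gives a $D_\tau$-closed set $C\supseteq\tau$ such that $M_C$ has no coloops and $|D_\tau|+s(C)=n$.

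So $\Sigma(C,D_\tau)$ is defined. It has no vertex in $T\cup P(T\setminus\tau)$, and therefore $\Sigma_0*\Sigma(C,D_\tau)\subseteq\Delta$. Its facet $R^+$ has size $n$, so it is a basis of $M$. It also meets every $P_x$ with $x\in D_\tau$. Hence $R_0\cup R^+$ is a facet of $\Delta$, and we have a certificate of size $q$.

**Step 4: a summand $\mathcal E$ contributes.** By Lemma 5, $H_{q-n}(\Lambda^=)\ne0$. So $\Lambda^=$ has a certificate $(R_0,\Sigma_0)$ of size $q-n$. Write $x$ for the identified vertex.

Since $H_{n-1}(\Phi(\emptyset))\ne0$, (6) and Lemma 6 give a dense set $C\subseteq X\setminus T$ with $s(C)=s(X)+1$. This set has an independent transversal, and $M_C$ has no coloops. Supersets of dense sets are dense, so by (5), $C$ is both $(X-x_1)$-closed and $(X-x_2)$-closed.

Every minimal nonface of $\Lambda^=$ is the image of a minimal nonface of $\Lambda$. Choose a minimal nonface $F$ of $\Lambda$ as follows. If $x$ lies in a block $A$, take $F$ with image as in (2) for that block. Otherwise take $F$ with image contained in $R_0\cup x$. By symmetry we may assume that $x_1\in F$. In either case,
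$$x\notin R_0\ \Longrightarrow\ R_0\cup x_1\notin\Lambda.\tag{7}$$

Put $\Sigma_1=\Sigma(C,X-x_1)$. Its facets $R^\pm$ have size $n$, so $R^+$ is a basis of $M$. Rename $x$ as $x_1$ in $(R_0,\Sigma_0)$, and set
$$R=\begin{cases}R_0\cup R^-&\text{if }x_1\in R_0,\\ R_0\cup R^+&\text{if }x_1\notin R_0.\end{cases}$$

We claim that $R$ is a facet of $\Delta$. It contains both or neither of $x_1,x_2$. Since $R_0$ came from a facet of $\Lambda^=$, it follows that $R$ is a face and that no vertex of $Z$ can be added. In the first case, $R^-\cup x_1$ is a facet of $\Gamma_X$. In the second, $R^+$ excludes every further vertex of $P\cup(X-x_1)$, and (7) excludes $x_1$. This proves the claim. It remains to find a sphere through $R$.

*Suppose that $x$ lay in a block $A$.* We use $\Sigma_0*\Sigma_1$. Since $\Sigma_1$ avoids $P_{x_1}$, we need only show that $\sigma\cup x_2\in\Lambda$ for every $\sigma\in\Sigma_0$. If not, $\sigma\cup x_2$ contains a minimal nonface $F'$ of $\Lambda$. The image of $F'$ is a nonface of $\Lambda^=$ inside the union of the blocks, so it contains a block. As $\sigma$ contains no block, this block is $A$, and $x_2\in F'$. Then $F\cap F'\supseteq A\cap Z\ne\emptyset$, contrary to the hypothesis.

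*Suppose that $x$ lay in no block.* Since $H_n(\mathcal E(T))\neq0$, the complex $\Phi(T)=K(X,T)$ has nonzero homology. By Lemma 6, $M$ has no coloops. Lemma 3 gives a sphere in $M$ through $R^+$. Its join with $\Sigma_0$ lies in $\Delta$, because all vertices of $\Sigma_0$ lie in $Z$.

In both cases we obtain a certificate of size $q$. ∎

## 6. Proof of Theorem A

**Lemma 8.** *Let $G$ be a nonempty graph with minimum degree at least two and all cycle lengths divisible by three. Then there is a set $\Omega$ of nodes, some of them marked, with these properties:*

- *$G[\Omega]$ is connected, contains a cycle, and contains no bridge of $G$;*
- *at most two edges leave $\Omega$, and they leave from marked nodes;*
- *$G[\Omega]$ is obtained from a multigraph on the marked nodes by replacing each edge with a path of length three.*

*Proof.* Write $\delta(Y)$ for the number of edges leaving $Y$. Call nodes of degree at least three *branch nodes*.

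Let $\Omega_0$ be the node set of a 2-edge-connected component incident with at most one bridge. By the degree condition it contains a cycle. Choose $\Omega\subseteq\Omega_0$ minimal such that $G[\Omega]$ contains a cycle and $\delta(\Omega)\le2$. By minimality, $G[\Omega]$ is connected. Also, edges leave $\Omega$ only from branch nodes, since a node of degree two with a leaving edge could be removed.

Every proper subset $Y\subsetneq\Omega$ containing a branch node has $\delta(Y)\ge3$. If $G[Y]$ contains a cycle, this follows from minimality. If $G[Y]$ is a forest, it follows from $\delta(Y)\ge2+\sum_{y\in Y}(\deg y-2)$.

We claim that distinct branch nodes $u,w\in\Omega$ are joined by three edge-disjoint paths in $G$. Otherwise Menger's theorem gives a set $Y$ with $u\in Y$, $w\notin Y$ and $\delta(Y)\le2$. Both $\delta(Y\cap\Omega)$ and $\delta(\Omega\setminus Y)$ are at least three. The standard cut inequalities give
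$$\delta(Y\cap\Omega)+\delta(Y\cup\Omega)\le4,\qquad \delta(\Omega\setminus Y)+\delta(Y\setminus\Omega)\le4.$$
So $\delta(Y\cup\Omega)\le1$ and $\delta(Y\setminus\Omega)\le1$. By 2-edge-connectivity, $\Omega_0$ is contained in $Y\cup\Omega$ and is disjoint from $Y\setminus\Omega$. Thus $\Omega=\Omega_0$, and
$$6\le\delta(Y\cap\Omega)+\delta(\Omega\setminus Y)\le\delta(\Omega_0)+2\delta(Y)\le5.$$
This contradiction proves the claim.

If $\Omega$ has no branch node, then $G[\Omega]$ is a cycle, and we mark every third node. Otherwise $G[\Omega]$ is a union of *threads*: paths or cycles with branch nodes as ends and interior nodes of degree two. Closed threads have length divisible by three.

Let $\Theta$ be a thread with distinct ends. By the claim, two other edge-disjoint paths $\Pi_1,\Pi_2$ join its ends. Each forms a cycle with $\Theta$. Their union has all degrees even, so it decomposes into cycles. Hence
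$$|\Theta|+|\Pi_1|\equiv|\Theta|+|\Pi_2|\equiv|\Pi_1|+|\Pi_2|\equiv0\pmod3,$$
and $3$ divides $|\Theta|$. Mark the branch nodes and every third node along each thread. ∎

**Proposition 9.** *The complex of a 3-divisible matroid network is good.*

*Proof.* Let $G$ be the incidence graph. We use induction on the dimension $\mu$ of its cycle space, and then on its number of nodes. The case $V=\emptyset$ is trivial. Minors are obtained by deleting or contracting elements in the matroids. They are therefore 3-divisible networks whose incidence graphs are subgraphs of $G$.

If the clutter has a simplicial vertex, the result follows by induction from Lemmas 1, 4 and 2. A vertex in at most one ground set is simplicial, by circuit elimination. A loop of any $M_e$ is also simplicial, and a matroid with no circuits can be removed. So we may assume that $G$ has minimum degree at least two. Take $\Omega$ from Lemma 8. From now on we use the induction hypothesis only for smaller $\mu$.

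Since $G$ is bipartite, each of the paths of length three in Lemma 8 has the form $x,e,p,f$. Here $x$ is a marked vertex, $f$ is a marked matroid node, $V_e=\{x,p\}$, and $p$ lies only in $V_e$ and $V_f$.

If $\{x,p\}$ is not a circuit of $M_e$, then $M_e$ is a direct sum of two one-element matroids. Splitting $e$ accordingly preserves the complex. It also lowers $\mu$, because $e$ lies on a cycle. So we may assume that every such $\{x,p\}$ is a circuit.

Suppose that an edge leaves $\Omega$ from a matroid node $f$ to a vertex $y$. Replace $y$ in $M_f$ by a new element $p$. Add new vertices $x,a$, and add three two-element matroids with circuits $\{p,x\}$, $\{x,a\}$ and $\{a,y\}$. This replaces an edge of $G$ by a path of length seven, so it preserves $\mu$ and 3-divisibility. The old and new complexes are of the form $\Lambda^=$ and $\Lambda^+$. By Lemma 5 it suffices to treat the new one. Add $p$, $x$ and the matroid node between them to $\Omega$, and mark $x$.

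After at most two such steps, all edges leave $\Omega$ from marked vertices. Let $X$ be the set of marked vertices, and let $T\subseteq X$ consist of those with a leaving edge. Let $M$ be the direct sum of the marked matroids, and let $P_x$ consist of its elements paired with $x$. Our complex is then $\Lambda\circ\Gamma_X$, where $\Lambda$ is the complex of the network of matroids outside $\Omega$.

The incidence graph $G'$ of that network is a subgraph of $G$ with no edge in $G[\Omega]$. It has smaller $\mu$, so all minors of $\Lambda$ are good.

Suppose that $T=\{x_1,x_2\}$ has two elements. Choose a path $\Pi$ between them in $G[\Omega]$. Its length is divisible by three, so the same holds for every $x_1$–$x_2$ path in $G'$. In particular, $G'$ has no such path of length two or four. This gives the disjointness hypothesis of Proposition 7.

It also shows that identifying $x_1$ with $x_2$ gives a 3-divisible network, whose complex is $\Lambda^=$. Its cycle space has the same dimension as that of $G'\cup\Pi$. This is less than $\mu$, because $G[\Omega]$ contains a cycle. So $\Lambda^=$ is good.

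Proposition 7 now applies in all cases. ∎

**Proof of Theorem A.** By Lemma 2 and Hochster's formula, a well ordered cover gives a nonzero Betti number.

For the converse, the hypothesis passes to minors, so it suffices to treat $W=V$. We use induction on $|V|$. If there is a simplicial vertex, apply Lemma 1. Otherwise apply Proposition 9 and Lemma 4.

Classes 1 and 2 are closed under minors, so they satisfy the hypothesis. Class 3 is the case of class 2 in which each ground set is the unique circuit of its matroid. ∎

## 7. Proof of Theorem B

First, the cycle graph $C_\ell$ is not cover-exact when $3\nmid\ell$. Its independence complex is homotopy equivalent to a sphere [Ko1], so it has a nonzero Betti number in the full multidegree. In any certificate, the blocks form an induced matching by (2), so $|R|\le\ell/3$. But $R$ is a maximal independent set, so $|R|\ge\ell/3$. Hence there is no certificate, and by Lemma 2 there is no well ordered cover.

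**1.** One direction is Theorem A. For the other, take a Berge cycle of length $\ell$ with $3\nmid\ell$. By linearity, $\ell\ge4$. On each of its hyperedges place the matroid whose only circuit is the corresponding consecutive pair of cycle vertices. Place free matroids elsewhere. The resulting clutter restricts to $C_\ell$.

**2.** The line graph is the network with a rank-one uniform matroid on the edges at each vertex of $G$. Its incidence graph is $G$ with every edge subdivided once, so Theorem A gives sufficiency. Conversely, a cycle of length $\ell$ in $G$ gives an induced $C_\ell$ in the line graph.

**3.** Necessity was shown above. The graphs satisfying both conditions are closed under induced subgraphs, and graphs are linear networks. By Lemma 4 it therefore suffices to show that their complexes are good. We use induction on the number of vertices. Clutter minors of a graph are induced subgraphs together with singleton edges, so Lemmas 1, 4 and 2 handle any simplicial vertex.

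Suppose that there is none. Then the minimum degree is at least two, and the two neighbours of a vertex of degree two are nonadjacent. If no two vertices of degree two were adjacent, suppressing all of them would give a simple graph, since there is no induced $C_4$. That graph would have minimum degree at least three, and hence a $K_4$ minor by Dirac's theorem.

So there is a path $x_1,p_1,p_2,x_2$ in which $p_1$ and $p_2$ have degree two. Since there is no induced $C_4$ or $C_5$, the vertices $x_1,x_2$ are nonadjacent and have no common neighbour. Let $\Lambda$ be the complex of the graph with $p_1,p_2$ deleted. Then $\Lambda^=$ is the complex of the graph obtained by contracting the path.

This contracted graph has no $K_4$ minor. Each of its induced cycles lifts to an induced cycle of the same length or of length greater by three. By induction, $\Lambda^=$ and all minors of $\Lambda$ are good. Now apply Proposition 7 with $X=T=\{x_1,x_2\}$, with $P_{x_i}=\{p_i\}$, and with $M$ uniform of rank one. ∎

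We leave open whether part 3 holds for all graphs, that is, whether a graph is cover-exact as soon as all its induced cycles have length divisible by three.
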